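# The complexity of exactness over polynomial rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two polynomial matrices $A$ and $B$ with $AB=0$ form an exact complex if the columns of $B$ generate all solutions of $Az=0$. Exactness is a basic test of computer algebra. It also expresses that a system of linear differential equations has a given potential, and that a translation-invariant stabilizer code is topologically ordered. We prove that exactness is EXPSPACE-complete, even for entries of degree at most three and homology of dimension at most one. We deduce that torsion-freeness of modules and the topological order condition are EXPSPACE-complete too.

## 1 Introduction

Matrices over polynomial rings describe linear systems that are invariant under translation. The variables act as partial derivatives in multidimensional control theory [18, 19], and as lattice shifts in the theory of quantum codes [11]. In both areas, structural questions about a system become questions about kernels and images.

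The central such question is *exactness*: given matrices $A$ and $B$ with $AB=0$, does $\ker A=\operatorname{im}B$ hold? In other words, we are handed a list of syzygies of $A$ and must decide whether it is complete.

**Exactness.** The standard test computes $\ker A$, which can be done in exponential space by the degree bounds of Hermann [13]. Mayr and Meyer [16] proved that ideal membership is EXPSPACE-hard, and Bayer and Stillman [2] showed that their ideals have syzygies of doubly exponential degree. These results do not give a lower bound for exactness. A reduction must write down $B$, and in a positive instance $B$ has to generate *all* syzygies. For the Mayr–Meyer ideals this is impossible in polynomial size.

There were also reasons to expect an easier problem. Exactness of a whole complex $0\to F_\ell\to\dots\to F_0$ in all positive degrees depends only on the dimensions of rank loci, by the criterion of Buchsbaum and Eisenbud [5]. Moreover, ideals become more tractable when they are promised to have no embedded primes [7, 10]. For related homological problems, Bürgisser and Lotz [6] proved PSPACE-hardness of computing Hilbert polynomials and sheaf cohomology. To our knowledge, the complexity of exactness was open. We show that it is EXPSPACE-complete.

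Our reduction keeps two ideas of Lipton [14] and of Mayr and Meyer: a bounded counter is encoded by two complementary exponents, and counter bounds are squared recursively. The new difficulty is to control the homology in every degree, including degrees that encode no configuration. We do so with a replacement for free resolutions that is correct only in homological degrees $0$ and $1$. Its basis can be indexed by eight counters, regardless of how many counters it simulates.

**Torsion and topological order.** A system of linear partial differential equations with constant coefficients is controllable iff its module is torsion-free [19]. A translation-invariant stabilizer code satisfies the topological order condition iff an associated self-dual complex is exact [11]. We show that both properties are EXPSPACE-complete. The number of variables, that is, the dimension of space, is part of the input.

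**Contribution and organisation.** Section 2 fixes notation and proves a homological lemma. Section 3 turns a counter machine into a complex of exponential size described by circuits. Section 4 turns such a complex into explicit matrices of polynomial size. Sections 5, 6 and 7 settle exactness, torsion-freeness and topological order. We conclude in Section 8.

## 2 Preliminaries

We write $[a..b]$ for $\{a,\dots,b\}$. To *clip* a number to an interval is to replace it by the nearest point of that interval. We fix a field $\mathbb F$, either $\mathbb Q$ or $\mathbb F_p$. Input polynomials are lists of terms with exponents in unary.

### 2.1 Complexes

A *complex* $C$ is a sequence of modules $C_2\xrightarrow{\partial}C_1\xrightarrow{\partial}C_0$ with $\partial^2=0$. We write $H(C)$ for its homology at $C_1$, and call $C$ *exact* if $H(C)=0$. The *exactness problem* asks whether a complex of free modules over a polynomial ring over $\mathbb F$, given by its two matrices, is exact.

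All matrices that we construct have integer coefficients and satisfy $\partial^2=0$ over $\mathbb Z$.

**Example 1.** Let $A=(x\ \ y)$ and $b=(y,-x)^{\mathsf T}$. The pair $(A,b)$ is exact. If $B$ has columns $xb$ and $yb$, then $(A,B)$ has homology $\mathbb F$, generated by $b$.

### 2.2 Replacing intersections by sums

Let $T$ be a complex, and let $(J^\gamma)_{\gamma\in\Gamma}$ be a finite, nonempty, ordered family of subcomplexes. For $\Lambda\subseteq\Gamma$, let $J^\Lambda=\sum_{\gamma\in\Lambda}J^\gamma$. We define a complex $\check T$ by
$$\check T_i=\bigoplus_{j-|\Lambda|=i}T_j/J^\Lambda_j\qquad(i=0,1,2).$$
On the summand $(j,\Lambda)$, its differential is $(-1)^{|\Lambda|}\partial$ plus the projections to the summands $(j,\Lambda\cup\{\gamma\})$ for $\gamma\notin\Lambda$. Such a projection has sign $(-1)^{|\{\gamma'\in\Lambda\,:\,\gamma'<\gamma\}|}$. Only sets with $|\Lambda|\le2$ occur.

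**Lemma 2.** *Suppose that each $T_j$ has an $\mathbb F$-basis such that every $J_j^\gamma$ is spanned by a subset of it. Then $H(\check T)\cong H(\bigcap_\gamma J^\gamma)$.*

*Proof.* The complex $\check T$ is the part in degrees $0$ to $2$ of the total complex of the double complex $(T_j/J_j^\Lambda)_{j,\Lambda}$. Fix $j$. The corresponding row splits over the basis of $T_j$. A basis element $b$ contributes the augmented cochain complex of the simplex on $\{\gamma:b\notin J_j^\gamma\}$, which is acyclic unless this set is empty. Hence the row has cohomology $\bigcap_\gamma J^\gamma_j$, concentrated at $\Lambda=\emptyset$. So the inclusion of $\bigcap_\gamma J^\gamma$ into the total complex is a quasi-isomorphism. ∎

## 3 Register complexes

Let $m\in[2..16]$, $d\ge4$ and $K\ge2$. A *valuation* of $m$ registers is a vector $t\in[0..d]^m$. We extend it by $t_0=0$ and $t_{m+1}=d$. Its *$K$-profile* is the family of all differences $t_s-t_{s'}$, for $s,s'\in[0..m+1]$, clipped to $[-K..K]$.

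A *register complex* with parameters $(m,d,K)$ over a polynomial ring $S$ is a complex of free $S$-modules with the following structure.

- Its basis elements, called *cells*, are pairs $(q,t)$ of a *state* from a finite set and a valuation. The state determines the homological degree.
- Each cell has a list of *terms* $(c,q',\delta)$, and $\partial(q,t)=\sum c\cdot(q',t+\delta)$. Here $c$ is $\pm1$ or $\pm x$ for a variable $x$, we have $\delta\in\{-1,0,1\}^m$, and $(q',t+\delta)$ is a cell.
- Whether $(q,t)$ is a cell, and its list of terms, depend only on $q$ and the $K$-profile of $t$.

A complex of free modules is *succinct* if its cells are bit strings, and Boolean circuits recognise the cells and output their lists of terms. Here a term is a cell multiplied by $\pm1$ or $\pm x$.

This section proves the following.

**Proposition 3.** *Let $\mathcal M$ be a deterministic three-counter machine that, from zero counters, either halts within $2^{2^n}$ steps or never halts. In time polynomial in $|\mathcal M|$ and $n$, one can construct a succinct complex $C$ with $H(C)\cong\mathbb F$ if $\mathcal M$ halts, and $H(C)=0$ otherwise. All variables act as zero on $H(C)$.*

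We alternate two transformations. The first takes roughly the square root of $d$ and doubles the number of registers. The second brings that number back to eight.

### 3.1 Splitting registers

**Lemma 4.** *Let $m\le8$, $d+1=2(d'+1)^2$ and $d'\ge\max(K,4)$. Every register complex with parameters $(m,d,K)$ is isomorphic to one with parameters $(2m,d',K)$.*

*Proof.* Each $a\in[0..d]$ can be written uniquely as
$$a=2h(d'+1)+\ell\qquad\text{or}\qquad a=(2h+1)(d'+1)+d'-\ell,$$
with $h,\ell\in[0..d']$. We store $h$ and $\ell$ in two registers. In the state we store a bit $b$, equal to $0$ in the first case and $1$ in the second. Changing $a$ by one changes $h$ and $\ell$ by at most one. The change depends only on $b$ and on whether $\ell$ equals $0$ or $d'$.

It remains to recover the old profile. Take two numbers with codes $(h,\ell,b)$ and $(h',\ell',b')$; they may be the constants $0$ and $d$. Let $\Delta=(2h+b)-(2h'+b')$.

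- If $|\Delta|\ge2$, they are more than $K$ apart.
- If $\Delta=0$, their difference is $(-1)^b(\ell-\ell')$.
- If $|\Delta|=1$, their distance is $1+\ell+\ell'$ or $1+(d'-\ell)+(d'-\ell')$, according to the bit of the smaller number.

The bits and the new profile determine the case, the sign and the clipped difference. ∎

### 3.2 Trading registers for variables

**Lemma 5.** *Let $C$ be a register complex with parameters $(m,d,K)$ over $S$. There is a register complex $C'$ with parameters $(8,d,K+10)$ over $S'=S[y_1,\bar y_1,\dots,y_m,\bar y_m]$ such that $H(C')\cong H(C)$, where the new variables act as zero.*

*Proof.* We first express $C$ through quotients by monomial ideals. We then replace these quotients by free modules, and finally index the new basis by registers.

*Step 1: monomial ideals.* A *type* of degree $j$ is a pair $\tau=(q,\pi)$, where $\pi$ is the $(K+2j)$-profile of $t$ for some cell $(q,t)$ of degree $j$. All cells of a type have the same terms. Adding $\delta$ changes each difference by at most $2$, so each term leads to a well-defined type $\tau'$. We write it as $(c,\tau',\delta)$.

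Applying $\partial^2=0$ to a cell of type $\tau$ and degree $2$ gives, for all $\tau''$ and $\varepsilon$,
$$\sum cc'=0.\tag{1}$$
The sum is over the terms $(c,\tau',\delta)$ of $\tau$ and $(c',\tau'',\delta')$ of $\tau'$ with $\delta+\delta'=\varepsilon$.

Let $\Gamma$ be the set of two-element subsets of $[1..m]$. For $\gamma=\{s,s'\}$, let $R_{\tau,\gamma}$ consist of the pairs $(t_s,t_{s'})\in[0..d]^2$ that agree with $\pi$ on the indices $0,s,s',m+1$. A valuation has profile $\pi$ iff its restriction to each $\gamma$ lies in $R_{\tau,\gamma}$. Each clipped difference after a step is determined by the same clipped difference before it. Hence every term $(c,\tau',\delta)$ of $\tau$ satisfies
$$R_{\tau,\gamma}+(\delta_s,\delta_{s'})\subseteq R_{\tau',\gamma}.\tag{2}$$

For a degree $j$, put $w=2-j$ and define
$$\mu_j(s,a)=y_s^{a+w}\,\bar y_s^{\,d-a+w},\qquad O_j=\sum_s(y_s,\bar y_s)^{d+2w+1},\qquad \nu_\delta=\prod_s y_s^{1+\delta_s}\bar y_s^{\,1-\delta_s}.$$
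The factor of $\nu_\delta$ with index $s$ turns $\mu_j(s,a)$ into $\mu_{j-1}(s,a+\delta_s)$. Also $\nu_\delta O_j\subseteq O_{j-1}$.

Let $T_j$ be the direct sum of one copy of $S'/O_j$ for each type of degree $j$. A term $(c,\tau',\delta)$ of $\tau$ acts as multiplication by $c\nu_\delta$ from the copy $\tau$ to the copy $\tau'$. By (1), $T$ is a complex. For $\Lambda\subseteq\Gamma$, let
$$J(\tau,\Lambda)=O_j+\big(\mu_j(s,a)\,\mu_j(s',a') : \{s,s'\}\in\Lambda,\ (a,a')\in R_{\tau,\{s,s'\}}\big).$$
By (2), the ideals $J(\tau,\{\gamma\})$ define a subcomplex $J^\gamma$ of $T$.

A monomial in the new variables that lies outside $O_j$ has degree at most $d+2w$ in each pair $y_s,\bar y_s$. So it lies in every $J(\tau,\{\gamma\})$ iff it equals $\prod_s\mu_j(s,t_s)$ for some $t$ with profile $\pi$. Therefore $\bigcap_\gamma J^\gamma\cong C$, with the new variables acting as zero.

By Lemma 2, $H(\check T)\cong H(C)$. The summands of $\check T$ are the modules $S'/J(\sigma)$ with $\sigma=(\tau,\Lambda)$. Every listed generator of $J(\sigma)$ involves at most two registers.

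*Step 2: free modules.* Identify monomials $\mathbf y^p$ in the new variables with points $p\in\mathbb N^{2m}$. For a degree $j$, the *core* is the box $[0,2w]^{2m}$. For $\gamma\in\Gamma$, the *arm* $\gamma$ is the set of points of $\mathbb R_{\ge0}^{2m}$ whose coordinates are at most $2w$, except possibly for the four coordinates belonging to $\gamma$. Let $X_j$ be the disjoint union of the arms, glued along the core and subdivided into unit cubes.

Fix $\sigma=(\tau,\Lambda)$ with $\tau$ of degree $j$. A cube of $X_j$, of any dimension, is *dead* if its lowest vertex lies in $J(\sigma)$, and *live* otherwise. The dead cubes form a subcomplex, and only finitely many cubes are live.

We use a labelled cellular complex, in the manner of Bayer and Sturmfels [3]. Let $P(\sigma)$ be the free $S'$-module on the products $\kappa_1\times\kappa_2$ of two live cubes, graded by dimension. The *label* of such a product is the coordinatewise maximum of the highest vertices of $\kappa_1$ and $\kappa_2$. The differential is the cellular boundary, with two changes:

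- faces with a dead factor are omitted;
- a face with label $p'$ of a product with label $p$ is multiplied by $\mathbf y^{p-p'}$.

This multiplier is $1$ or a single variable. We claim that
$$H_0(P(\sigma))\cong S'/J(\sigma)\qquad\text{and}\qquad H_1(P(\sigma))=0,\tag{3}$$
where the isomorphism sends a vertex with label $p$ to $\mathbf y^p$.

The complex $P(\sigma)$ is $\mathbb N^{2m}$-graded. Fix a multidegree $p$. Let $X$ be the union of the cubes whose highest vertex is at most $p$, and let $D\subseteq X$ be its dead part. The part of $P(\sigma)$ of multidegree $p$ is
$$S\otimes_{\mathbb F} C_*(X,D;\mathbb F)\otimes_{\mathbb F} C_*(X,D;\mathbb F).$$
The space $X$ is contractible, by scaling towards the origin.

If $\mathbf y^p\notin J(\sigma)$, then $D$ is empty, so the homology is $S$, in degree $0$. If $\mathbf y^p\in J(\sigma)$, then some generator of $J(\sigma)$ divides $\mathbf y^p$. It involves at most two registers, so it is a vertex of some arm, and $D$ is nonempty. Thus $H_0(X,D)=0$, and by the Künneth formula the tensor square has no homology in degrees $0$ and $1$. This proves (3).

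Next we lift the maps of $\check T$. A projection $S'/J(\tau,\Lambda)\to S'/J(\tau,\Lambda\cup\{\gamma\})$ lifts to the identity on cubes. Multiplication by $\nu_\delta$ lifts to the translation of both cubes by the exponent vector of $\nu_\delta$. This vector lies in $[0..2]^{2m}$, so the translation maps the core and the arms of $X_j$ into those of $X_{j-1}$.

Both lifts send dead cubes to dead cubes and preserve differences of labels. So they define chain maps, where a product that acquires a dead factor is sent to zero. Translations compose by adding their vectors, and they commute with the lifted projections. By (1), the lifted differential therefore still squares to zero.

We obtain a double complex. Let $C'$ be its total complex in degrees $0$ to $2$. By (3), its spectral sequence gives $H(C')\cong H(\check T)\cong H(C)$.

*Step 3: registers.* A cell of $C'$ is a triple $(\sigma,\kappa_1,\kappa_2)$. A cube is determined by its arm (or the fact that it lies in the core), its set of directions, and its lowest vertex. Let $a_s,\bar a_s$ be the exponents of $y_s,\bar y_s$ at that vertex, and put
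$$u_s=a_s-w,\qquad \bar u_s=d+w-\bar a_s.$$
The lift of $\nu_\delta$ adds $\delta_s$ to both $u_s$ and $\bar u_s$. The cube is dead iff one of the following holds:

- $u_s>\bar u_s$ for some $s$;
- for some $\{s,s'\}\in\Lambda$, we have $u_s=\bar u_s$, $u_{s'}=\bar u_{s'}$ and $(u_s,u_{s'})\in R_{\tau,\{s,s'\}}$.

For a live cube, all these numbers lie in $[-2..d+2]$. If $s$ is outside the arm, or the cube is in the core, then $u_s\le2$ and $\bar u_s\ge d-2$.

For a cube in the arm $\{s,s'\}$, we use four registers holding $u_s,\bar u_s,u_{s'},\bar u_{s'}$ clipped to $[2..d-2]$. For a cube in the core they hold $(2,d-2,2,d-2)$, which agrees with this rule for every arm. The two cubes thus use eight registers. The state records $\sigma$, the arms, the directions, and the difference between each $u_s$ or $\bar u_s$ and its clipped value.

Faces and translations change each $u_s$ and $\bar u_s$ by at most one, and hence each register by at most one. In a cell or in one of its boundary terms, each $u_s$ or $\bar u_s$ equals a register of the cell, or $0$, or $d$, up to a known offset of at most $3$. Liveness, membership in the core and the coefficients depend only on the state and on differences among these numbers, $0$ and $d$, clipped to $[-K-4..K+4]$. So they are determined by the state and the $(K+10)$-profile. ∎

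### 3.3 Simulating a counter machine

*Proof of Proposition 3.* We may assume that $n\ge1$ and that the initial state of $\mathcal M$ is not halting. Let $d_0=10n+2$ and $d_{i+1}=2(d_i+1)^2-1$, so that $d_n\ge2^{2^n}$.

Add a fourth counter that counts steps. Consider the graph of configurations with counters in $[0..d_n]$, with an edge from each configuration to its successor whenever that successor is in range. There are no directed cycles and out-degrees are at most one. So the graph is a forest, and each tree has exactly one vertex without a successor. In particular, each tree has at most one halting configuration.

Take the chain complex of this forest over $\mathbb F$, and quotient by the initial configuration and all halting configurations. With $C_2=0$, this is a register complex with parameters $(4,d_n,2)$. Its homology is $\mathbb F$ if the initial configuration shares a tree with a halting one, and $0$ otherwise. The first case occurs iff $\mathcal M$ halts.

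Apply Lemma 5 and then Lemma 4, and do this $n$ times. We obtain a register complex with the same homology, with parameters $(16,d_0,10n+2)$ and at most $32n$ variables.

It remains to show that it is succinct. Each round adds $O(\log(n+1))$ bits to a state and at most $\binom{16}{2}+4$ terms to a list. A *query* gives a state and a profile, and asks whether they describe cells and, if so, for their terms. In both lemmas, a query to the new complex is answered by one query to the old complex and by arithmetic on clipped differences.

In Lemma 5 we must also check that the profile $\pi$ stored in a state is realised by a valuation. For $d\ge17K'$, the set of $K'$-profiles does not depend on $d$: some gap between consecutive values is at least $K'$, and such gaps can be resized. So this check is an exhaustive search of polynomial size.

Hence queries take polynomial time. The final valuations have $O(\log(n+1))$ bits, so the algorithm yields the required circuits. ∎

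## 4 From circuits to matrices

**Proposition 6.** *Given a succinct complex $C$, one can compute in polynomial time the two matrices of a complex $G$ of free modules over a larger polynomial ring, such that $H(G)\cong H(C)$ and the new variables act as zero on it. All entries have degree at most $3$.*

We pass through an intermediate form. A *constraint complex* over $S$ consists of a list of *blocks* and of coefficients $c_{\beta,\beta'}\in S$. Each block $\beta$ has a degree in $[0..2]$, a set $X_\beta$ of Boolean variables, and a set $\Gamma_\beta$ of constraints, each on at most three variables of $X_\beta$. We require that:

1. if $c_{\beta,\beta'}\ne0$, then $\deg\beta'=\deg\beta-1$, $X_{\beta'}\subseteq X_\beta$ and $\Gamma_{\beta'}\subseteq\Gamma_\beta$;
2. $\sum_{\beta'}c_{\beta,\beta'}c_{\beta',\beta''}=0$ for all $\beta,\beta''$.

The cells are the pairs $(\beta,\xi)$, where $\xi\in\{0,1\}^{X_\beta}$ satisfies $\Gamma_\beta$. The differential only forgets variables:
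$$\partial(\beta,\xi)=\sum_{\beta'}c_{\beta,\beta'}\,(\beta',\xi|_{X_{\beta'}}).$$

### 4.1 Constraint complexes

**Lemma 7.** *A succinct complex can be turned in polynomial time into a constraint complex with the same homology and coefficients of degree at most $2$.*

*Proof.* We subdivide cells, in a way similar to weight reduction for quantum codes [12]. Add a direct summand $S\xrightarrow{1}S$ in degrees $1$ and $0$. Using its two cells, pad all lists with zero terms, so that each cell of positive degree has exactly $M$ terms.

*Subdividing 1-cells.* Let $\partial e=\sum_{i=1}^M c_i(e)v_i(e)$. Replace $e$ by 1-cells $(e,1),\dots,(e,M)$, and add 0-cells $[e,1],\dots,[e,M-1]$. With $[e,0]=[e,M]=0$, put
$$\partial(e,i)=c_i(e)v_i(e)+[e,i]-[e,i-1].$$
In the boundary of each 2-cell, replace $e$ by $\sum_i(e,i)$. A cycle has the same coefficient on all $(e,i)$, so the homology is unchanged.

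*Subdividing 2-cells.* A 2-cell $f$ now has boundary $\sum_{a=1}^N b_ae_a$ with $N=M^2$, and each $e_a$ has at most three terms. Expand $\partial^2f=\sum_p c_pv_p$, where $p$ ranges over the *slots* $[1..N]\times[1..3]$ in lexicographic order. Let $a(p)$ be the first component of $p$.

Each $c_p$ is zero or a signed monomial, and the sum vanishes over $\mathbb Z$. So we can greedily *match* the slots with $c_p\neq0$ into pairs $p,p'$ with $v_p=v_{p'}$ and $c_p=-c_{p'}$.

Replace $f$ by 2-cells $(f,1),\dots,(f,N)$, and add 1-cells $g_1,\dots,g_{N-1}$. For all slots $p<p'$, add a 1-cell $k_{p,p'}$ and a 0-cell $l_{p,p'}$. These new cells are private to $f$. With $g_0=g_N=0$, put
$$\begin{aligned}
\partial(f,a)&=b_ae_a+g_a-g_{a-1}+\sum_{a(p)=a}k_{p,p'}-\sum_{a(p')=a}k_{p,p'},\\
\partial g_a&=-\sum_{a(p)\le a<a(p')}l_{p,p'},\\
\partial k_{p,p'}&=\begin{cases}l_{p,p'}-c_pv_p&\text{if $p$ and $p'$ are matched,}\\ l_{p,p'}&\text{otherwise.}\end{cases}
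\end{aligned}$$
All sums are over pairs $p<p'$. In $\partial^2(f,a)$, the cells $l_{p,p'}$ coming from $g_a-g_{a-1}$ cancel those coming from the two sums. Each nonzero term $c_pv_p$ of $\partial(b_ae_a)$ is cancelled by the cell $k$ that joins $p$ to its partner. Hence $\partial^2=0$.

The old complex embeds via $f\mapsto\sum_a(f,a)$. In the quotient, the 2-cells project isomorphically onto the span of the $g_a$, and the $k_{p,p'}$ map bijectively to the $l_{p,p'}$. So the quotient is acyclic, and the homology is unchanged.

*Blocks.* Take three circuits with disjoint sets $X,Y,Z$ of input and gate variables. They read an original 2-cell $f$, 1-cell $e$ and 0-cell $v$ respectively. Each checks that its input is a cell and computes all the data attached to it above. We group the cells into blocks as follows.

| Cells | Variables | Data fixed within a block |
|---|---|---|
| $v$ | $Z$ | none |
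| $[e,i]$ | $Y$ | $i$ |
| $(e,i)$ | $Y$, and $Z$ holding $v_i(e)$ | $i$ and $c_i(e)$ |
| $g_a$, $l_{p,p'}$, unmatched $k_{p,p'}$ | $X$ | the kind of cell and its indices |
| matched $k_{p,p'}$ | $X$, and the variables of $v_p$ | $p$, $p'$, $c_p$ and the block of $v_p$ |
| $(f,a)$ | $X$, and the variables of $e_a$ | $a$, $b_a$, the block of $e_a$, and the partners of the three slots with $a(p)=a$ |

There are polynomially many blocks. The cells of a block correspond bijectively to the solutions of constraints of arity at most three: gate equations, fixed values of outputs, and equalities between outputs of one circuit and inputs of another.

Within a block, the coefficients and the target blocks are constant. Every target cell is obtained by forgetting variables. For a matched cell $k_{p,p'}$ in $\partial(f,a)$, this holds because $v_p=v_{p'}$ is a face of $e_a$.

To ensure condition 1, add to each block the constraints of the blocks that it maps to, first in degree $1$ and then in degree $2$. This does not change the solutions. Condition 2 holds for every block that has a solution, since $\partial^2=0$. So the blocks that violate it are empty, and we delete them. ∎

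### 4.2 Explicit matrices

*Proof of Proposition 6.* By Lemma 7, we may start from a constraint complex $C$ over $S$. Let $S'$ extend $S$ by two variables $z_0,z_1$ for each Boolean variable $z$. An assignment $\xi$ of some Boolean variables is encoded by the monomial $\prod_z z_{\xi(z)}$.

Let $\Gamma$ consist of all constraints that occur, together with an always-true constraint on each single variable. For a block $\beta$, let
$$O_\beta=\sum_z(z_0,z_1)^2+(z_0-z_1:z\notin X_\beta).$$
For $\gamma\in\Gamma_\beta$, let $J_{\beta,\gamma}$ be generated by the monomials of the satisfying assignments of $\gamma$. For $\gamma\notin\Gamma_\beta$, let it be generated by the monomials of all assignments of the variables of $\gamma$.

The ring $S'/O_\beta$ has a basis of monomials, and the image of each $J_{\beta,\gamma}$ is spanned by a subset of this basis. The intersection of these images is the free $S$-module on the monomials
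$$\prod_{z\in X_\beta}z_{\xi(z)}\prod_{z\notin X_\beta}z_0,\qquad \xi\text{ a solution of }\Gamma_\beta.$$
The new variables act as zero on it.

If $c_{\beta,\beta'}\neq0$, then the listed generators of $O_\beta$ and $J_{\beta,\gamma}$ are among those of $O_{\beta'}$ and $J_{\beta',\gamma}$. The projection $S'/O_\beta\to S'/O_{\beta'}$ restricts solutions to $X_{\beta'}$. So the modules $S'/O_\beta$, with coefficients $c_{\beta,\beta'}$, form a complex $T$ with subcomplexes $J^\gamma$ whose intersection is $C$. By Lemma 2, $H(\check T)\cong H(C)$.

The complex $\check T$ has polynomially many summands $S'/I_\sigma$. By condition 2, its two matrices multiply to zero over $S'$. Hence $\check T=F/I$ for a complex $F$ of free modules and a subcomplex $I$. Let $\pi\colon F'_i\to F_i$ map a free module onto $I_i$, with one basis element for each listed generator. The lists are nested along $\partial$, which gives an explicit map $\partial'\colon F'_1\to F'_0$ with $\pi\partial'=\partial\pi$.

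Each $I_\sigma$ is generated by linear forms $z_0-z_1$ and by monomials of degree at most $3$. Whenever $z_0-z_1$ is listed, the list of monomials is closed under replacing one factor $z_0$ by $z_1$. So the generators form a Gröbner basis for any order with $z_0>z_1$. By Schreyer's theorem [8, Thm. 15.10], the relations obtained by reducing their S-pairs generate all syzygies. This gives, in polynomial time, a map $\rho\colon F''\to F'_0$ onto $\ker\pi$ with entries of degree at most $3$.

Let $G$ be the complex
$$F_2\oplus F'_1\oplus F''\longrightarrow F_1\oplus F'_0\longrightarrow F_0,$$
with maps $(f,b,s)\mapsto(\partial f+\pi b,\ \rho s-\partial'b)$ and $(a,b')\mapsto\partial a+\pi b'$.

The map $(a,b')\mapsto a+I_1$ sends the cycles of $G$ onto the cycles of $F/I$, and boundaries to boundaries. Suppose that a cycle is sent to a boundary. Then $a=\partial f+\pi b$ for some $f$ and $b$. After subtracting the boundary of $(f,b,0)$, we have $a=0$, and so $b'\in\ker\pi=\operatorname{im}\rho$. Hence the cycle is a boundary, and $H(G)\cong H(F/I)\cong H(C)$. ∎

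## 5 Exactness

**Theorem 8.** *The exactness problem is EXPSPACE-complete. It remains hard for entries of degree at most $3$, under the promise that the homology is $0$ or $\mathbb F$, with all variables acting as zero.*

### 5.1 EXPSPACE membership

The upper bound is standard. We state it in a form that also covers the next two sections.

**Lemma 9.** *Let $A,A',B$ be polynomial matrices whose dimensions, degrees, number of variables and coefficient bit sizes are at most $N$. One can decide in space $2^{O(N)}$ whether $Az\in\operatorname{im}A'$ implies $z\in\operatorname{im}B$ for all $z$.*

*Proof.* We use Hermann's bounds [13], in the form of [1, Sect. 3]. Consider $r$ linear equations over $\mathbb F[x_1,\dots,x_n]$ whose data have degree at most $\delta$. If the system is homogeneous, its solutions are generated in degree at most $(2r\delta)^{2^n}$. If it is solvable, it has a solution within the same bound.

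So it suffices to consider pairs $(z,z')$ with $Az=A'z'$ of degree at most $D=(2N^2)^{2^N}$, and preimages under $B$ of degree at most $(2ND)^{2^N}$. The question becomes $\Pi(\ker\Phi)\subseteq\operatorname{im}\Psi$, for matrices over $\mathbb F$ of size $2^{2^{O(N)}}$ whose entries are computable in space $2^{O(N)}$. This inclusion holds iff
$$\operatorname{rank}\begin{pmatrix}\Phi&0\\ \Pi&\Psi\end{pmatrix}=\operatorname{rank}\Phi+\operatorname{rank}\Psi.$$
Rank is computable in polylogarithmic space [4, 17]. ∎

Exactness is the case $A'=0$.

### 5.2 EXPSPACE-hardness

*Proof of Theorem 8.* A halting Turing machine that uses space $s$ can be simulated by a deterministic three-counter machine in $2^{O(s)}$ steps [9]. We let the finite control write the input, and let the counter machine loop forever on rejection. So the promise problem of Proposition 3, with $n$ in unary, is EXPSPACE-hard. Propositions 3 and 6 produce in polynomial time a complex that is exact iff the machine does not halt. This suffices, as EXPSPACE is closed under complement. ∎

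## 6 Torsion-freeness

**Theorem 10.** *Deciding whether the cokernel of a polynomial matrix $B$ is torsion-free is EXPSPACE-complete.*

*Proof.* Let $g$ be a nonzero minor of $B$ of maximal size. It can be found in exponential time, and its degree and coefficient bit sizes are polynomial. The cokernel becomes free once $g$ is inverted. So it is torsion-free iff $gz\in\operatorname{im}B$ implies $z\in\operatorname{im}B$, and Lemma 9 applies.

For hardness, take an instance $(A,B)$ from Theorem 8, with homology $H$. There is an exact sequence
$$0\to H\to\operatorname{coker}B\to\operatorname{im}A\to0.$$
Here $H$ is torsion and $\operatorname{im}A$ is torsion-free. So $H$ is the torsion submodule of $\operatorname{coker}B$. ∎

The criterion involving $g$ is preserved by field extensions. By [19], controllability of linear partial differential equations with constant rational coefficients is therefore EXPSPACE-complete.

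## 7 Topological order

We follow Haah [11]. Place $q$ qubits on each site of $\mathbb Z^D$, and let $R=\mathbb F_2[x_1^{\pm1},\dots,x_D^{\pm1}]$. Up to phase, the Pauli operators of finite support form the module $R^{2q}$. A *translation-invariant stabilizer code* is given by finitely many such operators, all of whose translates commute. It satisfies the *topological order condition* if every Pauli operator of finite support that commutes with all these translates is, up to phase, a finite product of them.

Let $\sigma$ be the matrix of generators and $\lambda$ the standard symplectic matrix. Let $\dagger$ denote transposition combined with $x_i\mapsto x_i^{-1}$. The condition then reads $\ker(\sigma^\dagger\lambda)=\operatorname{im}\sigma$.

**Theorem 11.** *The topological order condition is EXPSPACE-complete.*

*Proof.* For membership, present $R$ as $\mathbb F_2[x,x']/(x_ix_i'-1)$, and include these relations among the columns of $A'$ and $B$ in Lemma 9.

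For hardness, note that matrices with $AB=0$ over $R$ define a code with $\sigma=\operatorname{diag}(B,A^\dagger)$. It satisfies the condition iff
$$\ker A=\operatorname{im}B\qquad\text{and}\qquad\ker B^{\mathsf T}=\operatorname{im}A^{\mathsf T}.\tag{4}$$
We modify our instances so that the second equality always holds. We use the standard encoding of a module by an ideal, as in [20].

Take an instance $S^k\xrightarrow{B}S^s\xrightarrow{A}S^r$ from Theorem 8 over $\mathbb F_2$, with homology $H$. We may assume $r\ge2$. Let $S'=S[t_1,\dots,t_r]$ and $a_j=\sum_it_iA_{ij}$. Let $A'$ be the row with entries $a_1,\dots,a_s$ and all monomials $t_it_{i'}$. Let $B'$ have three kinds of columns:

1. the columns of $B$, padded with zeros;
2. the relations $t_i\cdot a_j=\sum_{i'}A_{i'j}\cdot t_it_{i'}$;
3. the pairwise syzygies of the monomials $t_it_{i'}$.

This complex is graded by the degree in the variables $t_i$. In degree $1$, its homology is $H$. In higher degrees, the columns of the second kind remove the coefficients of all $a_j$ from a cycle, and what remains is generated by the columns of the third kind. So the homology of $(A',B')$ is $H$, and all variables act as zero on it.

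An element of $\ker B'^{\mathsf T}$ is a map $\operatorname{coker}B'\to S'$. It kills the torsion module $H$, so it factors through a map $\varphi\colon\operatorname{im}A'\to S'$. From $t_2^2\varphi(t_1^2)=t_1^2\varphi(t_2^2)$, we get $\varphi(t_1^2)=ht_1^2$ for some $h\in S'$. Since $S'$ is a domain, $\varphi$ is multiplication by $h$. Thus $\ker B'^{\mathsf T}=\operatorname{im}A'^{\mathsf T}$.

Finally, substitute $x+1$ for every variable $x$, and invert all variables. Localisation is exact. It leaves $H$ unchanged, because every variable now acts on $H$ as the identity. The resulting matrices satisfy (4) iff $H=0$. ∎

## 8 Conclusion

We have shown that verifying a list of syzygies is as hard as ideal membership [15, 16]: exactness, torsion-freeness and the topological order condition are all EXPSPACE-complete. The hardness comes from a single missing syzygy.

Two limitations remain. Our complexes are not homogeneous, so the proof does not cover matrices of linear forms. Also, we control the homology at a single position. It would be interesting to find, for longer complexes, exactly which sets of positions make exactness hard and which admit a criterion like that of Buchsbaum and Eisenbud.
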